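\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,enumitem,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Ecal}{\mathcal{E}}
\newcommand*{\Gcal}{\mathcal{G}}
\newcommand*{\Vcal}{\mathcal{V}}
\newcommand*{\Kscr}{\mathscr{K}}
\newcommand*{\Pscr}{\mathscr{P}}
\newcommand*{\Tscr}{\mathscr{T}}
\newcommand*{\leb}{\mathfrak{m}}
\newcommand*{\del}{\partial}
\newcommand*{\eps}{\varepsilon}
\newcommand{\dee}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{res}{Result}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
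\newtheorem{dfn}[thm]{Definition}

\title[Intrinsic uniqueness for the 1D Euler-alignment system]{An intrinsic uniqueness theorem for the 1D pressureless Euler-alignment system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the one-dimensional pressureless Euler-alignment system has exactly one weak solution which gains no energy at the initial time, has no rarefaction shocks, and satisfies a family of entropy inequalities.
This holds for all data with finite second moment and energy, and for every even, nonnegative communication protocol in \(L^1+L^\infty\).
The solution is the gradient flow introduced by Galtung, which has so far been selected through auxiliary equations built from the initial data.

Rarefaction shocks are excluded by a one-sided modulus of continuity, which may be arbitrary.
The classical one-sided Lipschitz condition also implies uniqueness, and we prove that it holds for bounded protocols and all weakly singular power laws. However, there are nonincreasing protocols for which it leaves no solution at all.
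Finally, we prove uniqueness of entropy solutions of the associated balance law for unbounded data, which answers a question of Galtung.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the uniqueness of weak solutions of the pressureless Euler-alignment system on the line,
\begin{subequations}\label{eq:EA}
\begin{align}
\del_t\rho_t+\del_x(\rho_tv_t)&=0,\label{eq:EA:den}\\
\del_t(\rho_tv_t)+\del_x(\rho_tv_t^2)&=\rho_t(\phi\ast(\rho_tv_t))-\rho_tv_t(\phi\ast\rho_t),\label{eq:EA:mom}
\end{align}
\end{subequations}
the hydrodynamic counterpart of the Cucker--Smale model.
The initial data \((\bar\rho,\bar v)\) belong to
\[
\Tscr_2\coloneqq\{(\rho,v)\colon\rho\in\Pscr_2(\R),\ v\in L^2(\R,\rho)\},
\]
where \(\Pscr_2(\R)\) is the Wasserstein space of probability measures with finite second moment.
Our standing assumption on the communication protocol is
\begin{equation}\label{eq:phi}
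\phi\ge0,\qquad\phi\text{ is even},\qquad\phi\in L^1(\R)+L^\infty(\R).
\end{equation}
This covers all locally integrable, radially nonincreasing protocols, such as \(\abs{x}^{-\beta}\) with \(0<\beta<1\).
When we call \(\phi\) nonincreasing, we refer to its restriction to \((0,\infty)\), which is then taken right-continuous.
We set
\[
\Phi(x)\coloneqq\int_0^x\phi(y)\dee y,\qquad\omega(z)\coloneqq\sup\Big\{\int_E\phi(y)\dee y\colon\abs{E}\le z\Big\}.
\]
The function \(\omega\) is continuous, nondecreasing and subadditive, with \(\omega(0)=0\).
The field \(b_t\coloneqq\Phi\ast\rho_t\) satisfies
\begin{equation}\label{eq:b}
0\le b_t(y)-b_t(x)\le\omega(y-x)\quad\text{for }x<y.
\end{equation}
In terms of the natural velocity \(\psi_t\coloneqq v_t+b_t\), the momentum equation takes the conservative form
\begin{equation}\label{eq:psi}
\del_t(\rho_t\psi_t)+\del_x(\rho_t\psi_tv_t)=0.
\end{equation}

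\subsection{Selection principles}
The equations do not say whether colliding masses stick or bounce, so weak solutions are not unique.
Two kinds of remedy have been used.

\subsubsection{Reduced equations}
Let \(\leb\) be Lebesgue measure on \(\Omega\coloneqq(0,1)\), and write \(\ip{\cdot}{\cdot}\) and \(\norm{\cdot}\) for the inner product and norm of \(L^2(\Omega)\).
Let \(\Kscr\subset L^2(\Omega)\) be the cone of nondecreasing, right-continuous functions.
We associate with \(\rho_t\) its distribution function \(M_t(x)\coloneqq\rho_t((-\infty,x])\) and the element \(X_t\in\Kscr\) with \(X_{t\#}\leb=\rho_t\), and we put
\begin{equation}\label{eq:labels}
V_t\coloneqq v_t\circ X_t,\qquad\Psi_t\coloneqq\psi_t\circ X_t,\qquad A_t(m)\coloneqq\int_0^m\Psi_t(n)\dee n.
\end{equation}
Points of \(\Omega\) are called labels, and a bar denotes the initial value of a quantity.

Extending the approach of Brenier and Grenier \cite{BG}, Leslie and Tan \cite{LT} select a solution of \eqref{eq:EA} by requiring \(M_t\) to be the entropy solution of
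\begin{equation}\label{eq:blaw}
\del_tM_t+\del_x\bar A(M_t)=b_t\,\del_xM_t.
\end{equation}
They prove that \eqref{eq:blaw} is well posed when \(\bar\rho\) has compact support and \(\bar v\) is bounded.
This principle has since been extended to Poisson forces \cite{LT2} and to unidirectional flows \cite{AL}.
For nonincreasing \(\phi\), Galtung \cite{G} reaches all data in \(\Tscr_2\). Following \cite{NS,BGSW}, he solves the gradient flow
\begin{equation}\label{eq:DI}
\bar\Psi-b_t\circ X_t-\dot X_t\in N_{X_t}\Kscr\quad\text{for a.e.\ }t>0,\qquad X_0=\bar X,
\end{equation}
where \(N_X\Kscr\coloneqq\{W\colon\ip{W}{Y-X}\le0\text{ for all }Y\in\Kscr\}\).
He shows that its unique solution, the \emph{Lagrangian solution}, yields a distributional solution of \eqref{eq:EA} and an entropy solution of \eqref{eq:blaw}.
Whether entropy solutions are unique for such data is left open in \cite[Section 5.2]{G}.

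In these works it is the reduced equation that has a unique solution.
That equation contains \(\bar\Psi\) as a coefficient, so it prescribes from the outset how the momentum at time \(t\) is related to the initial momentum.

\subsubsection{Conditions on the solution itself}
More is known when \(\phi\equiv0\).
The convex entropy inequalities of Bouchut \cite{B} do not give uniqueness by themselves; see also \cite{BJ}.
Huang and Wang \cite{HW} obtained uniqueness from the Ole\u{\i}nik condition \(\del_xv_t\le1/t\) and continuity of the energy at \(t=0\).
Hynd and Kim \cite{HK} recently proved such a theorem for data in \(\Tscr_2\).
With alignment, weak-strong uniqueness is available for Lipschitz protocols \cite{GRSW}, but it applies only while a strong solution exists.

\subsection{Aim and main results}
We want to characterize the Lagrangian solution among all weak solutions of \eqref{eq:EA}, by conditions which at positive times make no reference to the initial data.

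\begin{dfn}[Weak solutions]\label{dfn:weak}
A weak solution with data \((\bar\rho,\bar v)\in\Tscr_2\) consists of a curve \(\rho\in C([0,\infty);\Pscr_2(\R))\) with \(\rho_0=\bar\rho\) and a Borel field \(v\), such that \(\int v_t^2\dee\rho_t\) is essentially bounded on bounded time intervals and
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\R f_t\,(\del_t\varphi+v_t\del_x\varphi)\dee\rho_t\dee t+\int_\R\bar f\,\varphi(0,\cdot)\dee\bar\rho=0
\end{equation}
for \(f=1\), for \(f=\psi\), and all \(\varphi\in C_{\mathrm c}^\infty([0,\infty)\times\R)\).
\end{dfn}
Velocities that agree \(\dee\rho_t\dee t\)-a.e.\ are identified.
For nonincreasing \(\phi\), the definition is equivalent to the symmetrized distributional form of \eqref{eq:EA}; see Remark \ref{rem:form}.

We call a family of measures \(\mu_t\ll\rho_t\) a \emph{subsolution} if \(\del_t\mu_t+\del_x(v_t\mu_t)\le0\) in distributions on \((0,\infty)\times\R\).
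For \(a\in[0,1]\), let
\[
\rho_t^a\coloneqq\del_x\min\{M_t,a\}=X_{t\#}(\chi_{(0,a)}\leb)
\]
be the leftmost portion of \(\rho_t\) with mass \(a\).

\begin{dfn}[Admissibility]\label{dfn:adm}
A weak solution is \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(I)] \emph{Initial energy:} \(\operatorname*{ess\,lim\,sup}_{t\to0+}\int v_t^2\dee\rho_t\le\int\bar v^2\dee\bar\rho\).
\item[(L)] \emph{Lax condition:} for every compact \(K\subset(0,\infty)\times\R\) there is a nondecreasing function \(\sigma_K\colon(0,\infty)\to[0,\infty)\) with \(\sigma_K(0+)=0\) such that, for a.e.\ \(t\),
\[
v_t(y)-v_t(x)\le\sigma_K(y-x)\quad\text{for \(\rho_t\otimes\rho_t\)-a.e.\ \(x<y\) with \((t,x),(t,y)\in K\)}.
\]
\item[(E)] \emph{Entropy inequalities:} for all \(k\in\R\) and \(a\in[0,1]\), the measures \((\psi_t-k)_+\rho_t^a\) and \((k-\psi_t)_+(\rho_t-\rho_t^a)\) are subsolutions.
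\end{enumerate}
\end{dfn}
Condition (L) forbids upward jumps of the velocity and imposes no rate on \(\sigma_K\).
Smooth solutions satisfy (E) with equality, since they transport both \(M_t\) and \(\psi_t\).
The extreme values of \(a\) give the analogue of Bouchut's inequalities:
\begin{enumerate}
\item[(E\(_0\))] \(\abs{\psi_t-k}\rho_t\) is a subsolution for every \(k\in\R\).
\end{enumerate}

Section \ref{s:particles} derives these conditions, and two further estimates, for sticky particles.
Section \ref{s:aux} contains auxiliary results, including a criterion for recognizing the Lagrangian solution.
The main theorem is proved in Section \ref{s:adm}, and Section \ref{s:other} treats other notions of solution.
The results can be summarized as follows.

\begin{res}[Uniqueness]
For every protocol satisfying \eqref{eq:phi} and all data in \(\Tscr_2\), there is exactly one admissible solution, and it is the Lagrangian solution.
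\end{res}
This is Theorem \ref{thm:main}.
An arbitrary modulus in (L) does not give uniqueness of characteristics, so there is no flow to start from.
Instead we follow a slow and a fast piece of mass backward in time, and show that no momentum can pass between them.

\begin{res}[Bouchut's entropies]
Condition \textup{(E)} can be weakened to \textup{(E\(_0\))} if \(\phi(x)\le C(1+\abs{x}^{-1/2})\).
The same is true for nonincreasing protocols comparable to \(\abs{x}^{-\beta}\) near the origin, for any \(\beta<1\), among solutions whose alignment force has a certain integrability.
\end{res}
The Lagrangian solution has the required integrability, so both statements are characterizations; see Theorem \ref{thm:bouchut}.
We do not know whether (I), (L) and (E\(_0\)) alone suffice for every protocol.

\begin{res}[Ole\u{\i}nik's condition]
A weak solution satisfying \textup{(I)} and a one-sided Lipschitz condition is the Lagrangian solution.
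The latter is one-sided Lipschitz for bounded protocols, and satisfies \(\del_xv_t\le1/t\) for \(\phi=\abs{x}^{-\beta}\), \(0<\beta<1\).
For some nonincreasing protocols it is not one-sided Lipschitz.
\end{res}
Thus the theorems of \cite{HW,HK} extend to the standard protocols. For the full class considered in \cite{LT,G}, their admissibility condition is too strong to allow existence.
The details are in Theorem \ref{thm:oleinik}.

\begin{res}[The balance law]
Entropy solutions of \eqref{eq:blaw} are unique for all data in \(\Tscr_2\).
\end{res}
This is Theorem \ref{thm:blaw}, which settles the question from \cite{G}.

\section{Motivation from sticky particles}\label{s:particles}
Take masses \(m_i>0\) with sum one, at positions \(x_1<\dots<x_N\).
Between collisions the natural velocities \(\psi_i\) are constant and
\begin{equation}\label{eq:part}
\dot x_i=v_i=\psi_i-\sum_jm_j\Phi(x_i-x_j).
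\end{equation}
The right-hand side is continuous and grows at most linearly, so solutions exist.
Particles that meet are merged, and the new particle receives the mass average of their natural velocities.
This is the dynamics used in \cite{LT,G}, and it clearly satisfies \eqref{eq:weak}.
The functions \(X_t,V_t,\Psi_t\) are now step functions.
Here and below, for labels \(m'<m\) we write \(\Delta X_t\coloneqq X_t(m)-X_t(m')\), and likewise for other functions.

Just before a collision, the velocities in a colliding group are nonincreasing from left to right. By continuity of \(b_t\), so are the natural velocities.
Merging therefore lowers \(\psi\) for the leftmost member of the group and raises it for the rightmost one. Consequently,
\begin{equation}\label{eq:gap}
\text{the jump of \(\Psi_t\) across a gap between particles is nonincreasing while the gap is open.}
\end{equation}

\subsection{The admissibility conditions}
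\begin{lem}\label{lem:part}
Sticky particle solutions satisfy \textup{(E)}, and
\begin{equation}\label{eq:lax}
\Delta V_t\le\Delta\Psi_t\le\frac{\Delta X_t}{t}+\omega(\Delta X_t).
\end{equation}
\end{lem}
\begin{proof}
Let \((\theta,S)\) be \((\chi_{(0,a)},(\cdot-k)_+)\) or \((\chi_{(a,1)},(k-\cdot)_+)\).
Between collisions, \(X_{t\#}(\theta S(\Psi_t)\leb)\) solves the continuity equation.
On the label interval \(J\) of a colliding group, \(\theta\) and \(S(\Psi_{t-})\) are monotone in the same direction.
The inequalities of Chebyshev and Jensen give
\[
\int_J\theta S(\Psi_{t-})\dee m\ge\frac1{\abs J}\int_J\theta\dee m\int_JS(\Psi_{t-})\dee m\ge\int_J\theta S(\Psi_{t+})\dee m,
\]
which proves (E).

The first inequality in \eqref{eq:lax} follows from \eqref{eq:b}.
For the second, fix \(t\) and \(m'<m\), and consider the gaps between these labels which are open at time \(t\).
Let \(\ell(r)\) be their total length at time \(r\le t\), so that \(\ell(t)=\Delta X_t\).
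The increments of \(b_r\) across these gaps sum to at most \(\omega(\ell(r))\). Hence \eqref{eq:gap} gives
\[
\dot\ell(r)\ge\Delta\Psi_t-\omega(\ell(r)).
\]
We may assume \(\Delta\Psi_t>\omega(\ell(t))\).
Then \(\ell\) is increasing whenever its value is near \(\ell(t)\), so \(\ell\le\ell(t)\) on \([0,t]\).
Integration yields \(\ell(t)\ge t(\Delta\Psi_t-\omega(\ell(t)))\).
\end{proof}

\begin{rem}
Neither (L) nor (I) can be omitted from Definition \ref{dfn:adm}.
Two equal masses which collide with different velocities and exchange them form a weak solution satisfying (I) and (E).
A single initial atom which splits at \(t=0\) into two halves with opposite relative velocities satisfies (L) and (E).
\end{rem}

\subsection{Two estimates for nonincreasing protocols}
These estimates are needed only in Section \ref{s:other}.
If \(\phi\) is nonincreasing, then \(\Phi\) is locally Lipschitz away from zero. Between collisions we therefore have
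\begin{equation}\label{eq:CS}
\dot v_i=\sum_{j\ne i}m_j\phi(x_j-x_i)(v_j-v_i)\quad\text{for a.e.\ }t.
\end{equation}
Products such as \(\phi(\Delta X_t)\Delta V_t\) are taken to be zero when \(\Delta X_t=0\).

\begin{lem}\label{lem:osl}
Suppose that \(\phi\) is nonincreasing and that, for some \(\lambda\ge0\),
\begin{equation}\label{eq:class}
z\mapsto z\phi(z)+\lambda z\quad\text{is nondecreasing on }(0,\infty).
\end{equation}
Then sticky particle solutions satisfy \(\Delta V_t\le(\lambda+1/t)\Delta X_t\).
\end{lem}
\begin{proof}
Let \(w_i=(v_{i+1}-v_i)/(x_{i+1}-x_i)\) and \(w=\max_iw_i\).
Suppose \(w=w_i>0\), and put \(d=x_{i+1}-x_i\).
The mutual interaction of particles \(i\) and \(i+1\) makes a nonpositive contribution to \(\dot v_{i+1}-\dot v_i\).
For \(j>i+1\) put \((z,u)=(x_j-x_{i+1},v_j-v_{i+1})\), and for \(j<i\) put \((z,u)=(x_i-x_j,v_i-v_j)\).
In both cases \(u\le wz\), and particle \(j\) contributes \(m_j\) times
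\[
(\phi(z)-\phi(z+d))u-\phi(z+d)wd\le w\big(z\phi(z)-(z+d)\phi(z+d)\big)\le\lambda wd.
\]
Thus \(\dot w\le-w^2+\lambda w\le-(w-\lambda)^2\) a.e.\ on \(\{w>\lambda\}\).
By \eqref{eq:gap}, \(w\) does not increase at collisions. It follows that \(w-\lambda\le1/t\).
\end{proof}

\begin{lem}\label{lem:force}
If \(\phi\) is nonincreasing, then sticky particle solutions satisfy
\begin{equation}\label{eq:force}
\int_0^\infty\!\!\iint_{m'<m}(m-m')\phi(\Delta X_t)\abs{\Delta V_t}\dee m'\dee m\dee t\le2\norm{\bar V}+\iint_{m'<m}\Phi(\Delta\bar X)\dee m'\dee m.
\end{equation}
\end{lem}
\begin{proof}
We use the Glimm-type functional \(G(t)=\iint_{m'<m}(\Delta V_t)_+\dee m'\dee m\).
It satisfies \(G(0)\le\norm{\bar V}\), and by Jensen's inequality it does not increase at collisions.
For labels \(n_1<n_2<n_3\) and \(i<j\), put \(u_{ij}=V_t(n_j)-V_t(n_i)\), \(\phi_{ij}=\phi(X_t(n_j)-X_t(n_i))\), and \(s_{ij}=\chi_{\{u_{ij}>0\}}\).
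By \eqref{eq:CS}, \(\dot G\) is the integral over all such triples of
\[
\Gamma=(s_{23}-s_{13})\phi_{12}u_{12}+(s_{12}-s_{13})\phi_{23}u_{23}-(s_{12}+s_{23})\phi_{13}u_{13}.
\]
Since \(u_{13}=u_{12}+u_{23}\), the coefficients of \(\phi_{12}\) and \(\phi_{23}\) are nonpositive.
Replacing these two factors by the smaller number \(\phi_{13}\) gives
\[
\Gamma\le-\phi_{13}\big((u_{12})_++(u_{23})_++(u_{13})_+\big)\le-\phi_{13}(u_{13})_+.
\]
Integration in \(n_2\) produces the weight \(n_3-n_1\). Hence the part of the left-hand side of \eqref{eq:force} where \(\Delta V_t>0\) is at most \(G(0)\).
The remaining part is controlled by this one, because \(\phi(\Delta X_t)\Delta V_t\) is the time derivative of \(\Phi(\Delta X_t)\ge0\).
\end{proof}

\section{Auxiliary results}\label{s:aux}
\subsection{The gradient flow}
For \(X\in L^2(\Omega)\) let \(b[X](m)\coloneqq\int_\Omega\Phi(X(m)-X(n))\dee n\), so that \(b[X_t]=b_t\circ X_t\).
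Subadditivity of \(\omega\) gives \(\norm{b[X]-b[Y]}\le\omega(z)(1+2\norm{X-Y}/z)\) for every \(z>0\), so \(b[\cdot]\) is continuous.
Since \(\Phi\) is odd and nondecreasing, \(b[X]-\bar\Psi\) is the gradient of the continuous convex functional
\[
\Vcal(X)\coloneqq\frac12\iint_{\Omega^2}\int_0^{X(m)-X(n)}\Phi(z)\dee z\dee n\dee m-\ip{\bar\Psi}{X}.
\]
The construction in \cite[Section 4]{G} therefore applies under \eqref{eq:phi}.
Namely, by \cite[Th\'eor\`emes 3.1 and 3.2]{Br}, \eqref{eq:DI} has a unique locally Lipschitz solution \(X\colon[0,\infty)\to\Kscr\), and
\begin{equation}\label{eq:energy}
\norm{\dot X_t}\le\norm{\bar V},\qquad\int_0^T\norm{\dot X_t}^2\dee t=\Vcal(\bar X)-\Vcal(X_T).
\end{equation}
By monotonicity, two solutions with different data satisfy
\begin{equation}\label{eq:stab}
\norm{X_t^1-X_t^2}\le\norm{\bar X^1-\bar X^2}+t\norm{\bar\Psi^1-\bar\Psi^2}.
\end{equation}

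Suppose that \(W\in L^2(\Omega)\) has mean zero and that \(\Xi(m)\coloneqq\int_0^mW\dee n\ge0\) on \(\Omega\). Then
\begin{equation}\label{eq:parts}
-\ip{W}{Y}=\int_\Omega\Xi\dee Y\ge0\quad\text{for all }Y\in\Kscr,
\end{equation}
where \(\dee Y\) is the Stieltjes measure.
This is integration by parts for bounded \(Y\), and follows in general by truncation and monotone convergence.
In particular, such a \(W\) belongs to \(N_X\Kscr\) as soon as \(\ip WX=0\).

For example, a sticky particle solution has \(A_t\le\bar A\), since each collision replaces a concave piece of \(A_t\) by its chord. It also has \(A_t=\bar A\) at the jumps of \(X_t\).
It therefore solves \eqref{eq:DI}, as observed in \cite{G}.

\subsection{Weak solutions in mass coordinates}
The following fact is standard.
\begin{lem}\label{lem:kin}
If \(X\colon[0,\infty)\to\Kscr\) is locally Lipschitz, there is a Borel field \(u\) with \(\dot X_t=u_t\circ X_t\) for a.e.\ \(t\).
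Conversely, let \(\rho_t\in\Pscr_2(\R)\) be a narrowly continuous solution of \eqref{eq:EA:den}, with \(\int v_t^2\dee\rho_t\) essentially bounded on bounded intervals.
Then \(X_t\) is locally Lipschitz and \(\dot X_t=v_t\circ X_t\) for a.e.\ \(t\).
\end{lem}
\begin{proof}
On an interval where \(X_t\) is constant, \((X_{t+h}-X_t)/h\) is nondecreasing for \(h>0\) and nonincreasing for \(h<0\).
So \(\dot X_t\), when it exists, is constant on all such intervals and is thus a function of \(X_t\).
We take for \(u\) the density of \(X_{t\#}(\dot X_t\leb)\dee t\) with respect to \(\rho_t\dee t\).

In the converse, Lipschitz continuity follows from \cite[Theorem 8.3.1]{AGS} and the isometry between \(\Pscr_2(\R)\) and \(\Kscr\).
Both \(u\) and \(v\) are then velocities for \(\rho\), so \(\del_x((u_t-v_t)\rho_t)=0\) for a.e.\ \(t\).
A finite measure on \(\R\) with zero derivative vanishes.
\end{proof}

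Given a weak solution, \(\Gcal\subset(0,\infty)\) will denote a set of full measure consisting of Lebesgue points of \(t\mapsto V_t\in L^2(\Omega)\).
These are also Lebesgue points of \(\Psi_t\), and both functions are bounded in \(L^2(\Omega)\) on bounded subsets of \(\Gcal\).
Let \(\mu_t=X_{t\#}(\theta S(\Psi_t)\leb)\) be a subsolution, with \(\theta\) bounded and \(S\) Lipschitz.
Cutting off in time and space, we obtain
\begin{equation}\label{eq:sub}
\int_\R\varphi(t,\cdot)\dee\mu_t-\int_\R\varphi(s,\cdot)\dee\mu_s\le\int_s^t\!\!\int_\R(\del_\tau\varphi+v_\tau\del_x\varphi)\dee\mu_\tau\dee\tau
\end{equation}
for \(s<t\) in \(\Gcal\) and all nonnegative \(\varphi\in C^1([s,t]\times\R)\) with bounded derivatives.
For \(\mu_t=\rho_t\) and \(\mu_t=\psi_t\rho_t\), equality holds for \(\varphi\) of either sign, and also for \(s=0\).
The choices \(\varphi=1\) and \(\varphi=x\) give
\begin{equation}\label{eq:virial}
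A_t(1)=\bar A(1),\qquad\ip{\Psi_t}{X_t}-\ip{\Psi_s}{X_s}=\int_s^t\ip{\Psi_\tau}{V_\tau}\dee\tau.
\end{equation}

\begin{rem}[The original momentum equation]\label{rem:form}
If \(\phi\) is nonincreasing, then \(z\phi(z)\le\Phi(z)\) for \(z>0\). Hence \(\Phi(x-y)(\varphi(t,x)-\varphi(t,y))\) is locally Lipschitz for every test function \(\varphi\).
Differentiate this function along \((x,y)=(X_t(m),X_t(n))\) and integrate in \(t,m,n\).
The result is that, given the continuity equation, the left-hand side of \eqref{eq:weak} with \(f=b\) equals
\[
-\frac12\int_0^\infty\!\!\iint_{x\ne y}\phi(x-y)(v_t(x)-v_t(y))(\varphi(t,x)-\varphi(t,y))\dee\rho_t(x)\dee\rho_t(y)\dee t,
\]
which converges absolutely.
Thus \eqref{eq:weak} for \(f=\psi\) is exactly the symmetrized weak form of \eqref{eq:EA:mom}.
\end{rem}

\subsection{A criterion for Lagrangian solutions}
The difference \(A_r(m)-A_t(m)\) is the amount of natural momentum that crosses the label \(m\) from left to right between times \(r\) and \(t\).
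The next result reduces uniqueness to two properties of this transfer.

\begin{prp}\label{prp:crit}
Let a weak solution satisfy \textup{(I)} and the following conditions.
\begin{enumerate}[label={\upshape(\alph*)}]
\item \(A_t\le A_r\) on \(\Omega\) for all \(r<t\) in \(\Gcal\).
\item For all \(s<T\) in \(\Gcal\) there is a constant \(C\) such that
\[
\int_\Omega(A_r-A_t)\dee X_T\le C\int_\Omega(A_r-A_t)\dee X_t\quad\text{for all }r<t\text{ in }\Gcal\cap[s,T].
\]
\end{enumerate}
Then \(X_t\) solves \eqref{eq:DI}.
\end{prp}
\begin{proof}
Take a partition \(s=t_0<\dots<t_N=T\) with points in \(\Gcal\).
By \eqref{eq:parts}, (b) and \eqref{eq:virial},
\begin{align*}
0\le\ip{\Psi_T-\Psi_s}{X_T}&=\sum_j\int_\Omega(A_{t_j}-A_{t_{j+1}})\dee X_T\le C\sum_j\ip{\Psi_{t_{j+1}}-\Psi_{t_j}}{X_{t_{j+1}}}\\
&=C\sum_j\int_{t_j}^{t_{j+1}}\ip{\Psi_\tau-\Psi_{t_j}}{V_\tau}\dee\tau.
\end{align*}
By (a), the functions \(\Gcal\ni t\mapsto A_t(m)\) with rational \(m\) are all continuous outside a countable set.
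Since \(\Psi_t\) is locally bounded, it is weakly continuous on \(\Gcal\) outside that set.
By dominated convergence, the last sum tends to zero with the mesh of the partition.
Thus \(\ip{\Psi_T-\Psi_s}{X_T}=0\), and so \(\Psi_s-\Psi_T\in N_{X_T}\Kscr\).

It remains to let \(s\to0\) in \(\Gcal\).
For \(g\in C_{\mathrm c}^1(\R)\), equality in \eqref{eq:sub} gives \(\ip{\Psi_s}{g(X_s)}\to\ip{\bar\Psi}{g(\bar X)}\).
As \(X_s\to\bar X\) and \(b[X_s]\to b[\bar X]\), we get \(\ip{V_s}{g(\bar X)}\to\ip{\bar V}{g(\bar X)}\).
By density this holds for \(g=\bar v\), that is, \(\ip{V_s}{\bar V}\to\norm{\bar V}^2\).
Together with (I), this implies \(V_s\to\bar V\), and hence \(\Psi_s\to\bar\Psi\), in \(L^2(\Omega)\).
Therefore \(\bar\Psi-\Psi_T\in N_{X_T}\Kscr\) for all \(T\in\Gcal\), which is \eqref{eq:DI} by Lemma \ref{lem:kin}.
\end{proof}

\section{Admissible solutions of the Euler-alignment system}\label{s:adm}
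\begin{thm}\label{thm:main}
Assume \eqref{eq:phi} and let \((\bar\rho,\bar v)\in\Tscr_2\).
There is exactly one admissible weak solution with these data.
It is given by \(\rho_t=X_{t\#}\leb\) and \(v_t\circ X_t=\dot X_t\), where \(X_t\) solves \eqref{eq:DI}.
For a.e.\ \(t>0\) it satisfies
\begin{equation}\label{eq:laxE}
\psi_t(y)-\psi_t(x)\le\frac{y-x}t+\omega(y-x)\quad\text{for \(\rho_t\otimes\rho_t\)-a.e.\ }x<y.
\end{equation}
\end{thm}

\subsection{The Lagrangian solution is admissible}\label{ss:exist}
Let \(X_t\) solve \eqref{eq:DI}, and let \(v\) be the field given by Lemma \ref{lem:kin}.
As in \cite{G}, choose particle data with distinct positions such that \((\bar X^n,\bar V^n)\to(\bar X,\bar V)\) in \(L^2(\Omega)^2\).
Then \(\bar\Psi^n\to\bar\Psi\), and by \eqref{eq:stab} the sticky particle solutions \(X_t^n\) converge to \(X_t\), locally uniformly in time.
By \eqref{eq:energy}, their velocities converge weakly in \(L^2((0,T)\times\Omega)\) and their norms converge, so the convergence is strong.
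Along a subsequence, \(X^n\), \(V^n\) and \(\Psi^n\) also converge a.e.

Both \eqref{eq:weak} and (E) are expressed by integrals of the form
\[
\int_0^\infty\!\!\int_\Omega\theta\,S(\Psi_t)\big(\del_t\varphi(t,X_t)+V_t\,\del_x\varphi(t,X_t)\big)\dee m\dee t,
\]
with \(\theta\) bounded and \(S\) Lipschitz. These pass to the limit, and so do the initial terms.
Thus \((\rho,v)\) is a weak solution satisfying (E).
The estimate \eqref{eq:lax} passes to the limit a.e., which gives \eqref{eq:laxE} and (L).
Condition (I) follows from \eqref{eq:energy}.

Lemmas \ref{lem:osl} and \ref{lem:force} extend to the Lagrangian solution in the same way.
For the latter we use Fatou's lemma and the lower semicontinuity of \(\phi\) on \((0,\infty)\).

\subsection{Following an increase of the natural velocity backward}
Now let \((\rho,v)\) be any admissible solution.
We exhaust \((0,\infty)\times\R\) by countably many compact sets and remove a null set from \(\Gcal\), so that the inequality in (L) holds at every \(t\in\Gcal\).

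Fix \(s<T\) in \(\Gcal\) and \(\alpha\in(0,1/2)\).
Since \(X_t\) is monotone and bounded in \(L^2(\Omega)\), there is an \(R\) with \(\abs{X_t}\le R-1\) on \([\alpha/2,1-\alpha/2]\) for all \(t\in[s,T]\).
Let \(K=[s,T]\times[-R,R]\) and \(\sigma=\sigma_K+\omega\).
By \eqref{eq:b}, \(\sigma\) is a one-sided modulus on \(K\) for both \(v\) and \(\psi\).

We average the inequality \(\Delta V_t\le\sigma(2R)\) over \(m'\in(\alpha/2,\alpha)\), and then over \(m\in(1-\alpha,1-\alpha/2)\), and we do the same for \(\Psi_t\).
This gives a constant \(L=L(s,T,\alpha)>0\) such that
\begin{equation}\label{eq:L}
\abs{V_t}\le L\quad\text{and}\quad\abs{\Psi_t}\le L\quad\text{a.e.\ on }(\alpha,1-\alpha),\text{ for all }t\in\Gcal\cap[s,T].
\end{equation}
By right-continuity in \(m\), the map \(t\mapsto X_t(m)\) is then \(L\)-Lipschitz on \([s,T]\) for every \(m\in(\alpha,1-\alpha)\).

The next lemma is the main step.
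Its proof is in the spirit of Dafermos' backward characteristics \cite{D}, with the supports of the entropies in place of the characteristics.
Monotonicity of \(\Psi_t\) is understood up to null sets.

\begin{lem}\label{lem:key}
Let \(J=(a_-,a_+)\) with \(\alpha<a_-<a_+<1-\alpha\), and suppose that \(\Psi_T\) is not nonincreasing on \(J\). Then
\begin{enumerate}[label={\upshape(\alph*)}]
\item \(\Psi_s\) is not nonincreasing on \(J\);
\item \(A_s(m)-A_T(m)\le4L\abs J\) for all \(m\in J\).
\end{enumerate}
\end{lem}
\begin{proof}
There are \(c\in J\), \(k\in[-L,L]\) and \(\delta>0\) such that \(\Psi_T<k-\delta\) on a subset of \((a_-,c)\) of positive measure, and \(\Psi_T>k+\delta\) on a subset of \((c,a_+)\) of positive measure.
By (E), the nonnegative measures
\[
\mu_t^-\coloneqq(k-\delta-\psi_t)_+(\rho_t-\rho_t^{a_-}),\qquad\mu_t^+\coloneqq(\psi_t-k-\delta)_+\rho_t^{a_+}
\]
are subsolutions.
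Call \((x,y)\) a \emph{rising pair} at time \(t\in\Gcal\cap[s,T]\) if
\[
x<y,\qquad x\in\supp\mu_t^-,\qquad y\in\supp\mu_t^+.
\]
There is a rising pair at time \(T\), because labels with different values of \(\Psi_T\) have different positions.
Choose \(\eps\in(0,1)\) with \(\sigma(\eps)\le\delta\), and set \(h=\eps/(20L)\).

\emph{Step 1: separation.}
Every rising pair at time \(t\) satisfies
\begin{gather}
X_t(a_-)\le x,\qquad x+\eps\le y\le X_t(a_+),\label{eq:sep}\\
\psi_t<k\quad\rho_t\text{-a.e.\ on }(x,x+\eps),\qquad\psi_t>k\quad\rho_t\text{-a.e.\ on }(y-\eps,y).\label{eq:zones}
\end{gather}
Indeed, \(\mu_t^-\) comes from labels larger than \(a_-\), and \(\mu_t^+\) from labels smaller than \(a_+\). This gives the outer bounds in \eqref{eq:sep}, and in particular \(\abs x,\abs y\le R-1\).
Every neighborhood of \(x\) contains a set of positive \(\rho_t\)-measure on which \(\psi_t<k-\delta\).
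Since \(\sigma(\eps)\le\delta\), the first statement in \eqref{eq:zones} follows, and the second is symmetric.
Finally, \(\mu_t^+\) vanishes on \((x,x+\eps)\), so \(y\ge x+\eps\).

\emph{Step 2: one step backward.}
Let \((x,y)\) be a rising pair at time \(t\), and let \(r\in\Gcal\cap[s,t)\) with \(t-r\le h\).
We claim that there is a rising pair \((x',y')\) at time \(r\) with
\begin{equation}\label{eq:step}
\abs{x'-x}\le L(t-r),\qquad\abs{y'-y}\le L(t-r).
\end{equation}
Let \(0<\gamma<\eps/2\), and let \(g\) be smooth and nonincreasing, with \(g=1\) on \((-\infty,\gamma/2]\) and \(g=0\) on \([\gamma,\infty)\).
Put \(\varphi(\tau,z)=g(\abs{z-x}-L(t-\tau))\) for \(\tau\in[r,t]\).
On the support of \(\varphi\), \eqref{eq:sep} gives
\[
z\le x+Lh+\gamma<x+\eps-Lh\le X_\tau(a_+).
\]
So the part of \(\mu_\tau^-\) in this support comes from labels in \(J\), where \(\abs{V_\tau}\le L\).
Hence \(\del_\tau\varphi+v_\tau\del_z\varphi\le0\) holds \(\mu_\tau^-\)-a.e., and \eqref{eq:sub} yields
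\[
\int_\R\varphi(r,\cdot)\dee\mu_r^-\ge\int_\R\varphi(t,\cdot)\dee\mu_t^->0.
\]
Letting \(\gamma\to0\), we find \(x'\in\supp\mu_r^-\) as in \eqref{eq:step}.
The point \(y'\) is found in the same way, and \(y'-x'\ge\eps-2Lh>0\).

\emph{Step 3: proof of \textup{(a)}.}
Choose \(s=t_0<\dots<t_N=T\) in \(\Gcal\) with steps at most \(h\).
Starting at \(T\), Step 2 produces rising pairs \((x_j,y_j)\) at all the times \(t_j\).
At time \(s\), there are sets of positive measure of labels \(m'>a_-\) located near \(x_0\) with \(\Psi_s(m')<k-\delta\), and of labels \(m<a_+\) located near \(y_0\) with \(\Psi_s(m)>k+\delta\).
Since \(x_0<y_0\), these satisfy \(a_-<m'<m<a_+\). This proves (a).

\emph{Step 4: proof of \textup{(b)}.}
Let \(x(\tau)\) and \(y(\tau)\) be the piecewise linear interpolants of the \(x_j\) and \(y_j\).
They are \(L\)-Lipschitz, and \(y(\tau)-x(\tau)\ge\eps\).
By Step 2, at every \(\tau\in\Gcal\cap[s,T]\) there is a rising pair whose points lie within \(2Lh=\eps/10\) of \(x(\tau)\) and \(y(\tau)\).
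Hence \eqref{eq:zones} gives, \(\rho_\tau\)-a.e.,
\begin{equation}\label{eq:strips}
\psi_\tau<k\ \text{ on }\big[x(\tau)+\tfrac\eps5,x(\tau)+\tfrac{2\eps}5\big],\qquad\psi_\tau>k\ \text{ on }\big[y(\tau)-\tfrac{2\eps}5,y(\tau)-\tfrac\eps5\big].
\end{equation}
Let \(\zeta\) be smooth and nondecreasing, with \(\zeta=0\) on \((-\infty,\eps/5]\) and \(\zeta=1\) on \([2\eps/5,\infty)\). Define
\[
\varphi_1(\tau,z)=\zeta(z-x(\tau)),\qquad\varphi_2(\tau,z)=1-\zeta(y(\tau)-z).
\]
Then \(0\le\varphi_2\le\varphi_1\le1\). Consider
\[
Q(\tau)\coloneqq\int_\R\big[\varphi_1(\psi_\tau-k)_+-\varphi_2(k-\psi_\tau)_+\big]\dee\rho_\tau=\int_\R\big[(\varphi_1-\varphi_2)(\psi_\tau-k)_++\varphi_2(\psi_\tau-k)\big]\dee\rho_\tau.
\]
In the second expression, \((\psi_\tau-k)_+\rho_\tau\) is a subsolution tested with a nonnegative function, and \((\psi_\tau-k)\rho_\tau\) is an exact solution.
Applying \eqref{eq:sub} on each \([t_j,t_{j+1}]\), and writing \(D=\del_\tau+v_\tau\del_z\), we obtain
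\[
Q(T)-Q(s)\le\int_s^T\!\!\int_\R\big[(\psi_\tau-k)_+D\varphi_1-(k-\psi_\tau)_+D\varphi_2\big]\dee\rho_\tau\dee\tau=0,
\]
where both terms vanish by \eqref{eq:strips}.

For \(\tau\in\{s,T\}\), \eqref{eq:sep} shows that both functions \(\varphi_i(\tau,X_\tau)\) equal \(0\) on \((0,a_-)\) and \(1\) on \((a_+,1)\).
On \(J\), the integrand of \(Q\) lies between \(0\) and \(\Psi_\tau-k\).
Therefore
\[
\Big|Q(\tau)-\int_m^1(\Psi_\tau-k)\dee n\Big|\le2L\abs J\quad\text{for }m\in J.
\]
Since \(A_s(1)=A_T(1)\), we conclude that \(A_s(m)-A_T(m)=\int_m^1(\Psi_T-\Psi_s)\dee n\le4L\abs J\).
\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{ss:exist} and uniqueness for \eqref{eq:DI}, it suffices to check the hypotheses of Proposition \ref{prp:crit} for an admissible solution.

Condition (E), tested with \(\varphi=1\), shows that \(\int_0^a\max\{\Psi_t,k\}\dee m\) is nonincreasing on \(\Gcal\).
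Letting \(k\to-\infty\) gives hypothesis (a).

For \(t\in\Gcal\), let \(O_t\) be the open set of labels having a neighborhood on which \(\Psi_t\) is nonincreasing.
Let \(r<t\le T\) belong to \(\Gcal\).
If \(m\notin O_t\), then Lemma \ref{lem:key}(b) applies on the time interval \([r,t]\) to arbitrarily short intervals \(J\ni m\), with a fixed \(L\). Hence
\[
A_r-A_t=0\quad\text{on }\Omega\setminus O_t.
\]
If \(m\in O_t\), choose an interval \(J\ni m\), compactly contained in \(\Omega\), on which \(\Psi_t\) is nonincreasing.
By Lemma \ref{lem:key}(a), \(\Psi_\tau\) is nonincreasing on \(J\) for all later \(\tau\in\Gcal\).
By \eqref{eq:b} so is \(V_\tau\), and therefore so is \(X_T-X_t=\int_t^TV_\tau\dee\tau\). Hence
\[
\dee X_T\le\dee X_t\quad\text{on }O_t.
\]
As \(A_r-A_t\ge0\), the last two displays give hypothesis (b) with \(C=1\).
\end{proof}

\section{From other solutions to the gradient flow}\label{s:other}
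\subsection{Entropies without the mass variable}
To pass from (E\(_0\)) to (E), we must multiply a subsolution by a function of \(M_t\).
We do this by a commutator argument in the manner of DiPerna and Lions \cite{DL}.
For a weak solution and \(0<s<T\), define
\[
\Ecal_\eps\coloneqq\frac1\eps\int_s^T\!\!\iint_{0<\Delta X_t<\eps}(\Delta\Psi_t)_+(\Delta V_t)_-\dee m'\dee m\dee t,
\]
where \(u_-=\max\{-u,0\}\).
With \(\Delta b_t\coloneqq\Delta\Psi_t-\Delta V_t\in[0,\omega(\Delta X_t)]\), we have
\begin{equation}\label{eq:err}
(\Delta\Psi_t)_+(\Delta V_t)_-\le\Delta b_t\min\{\Delta b_t,(\Delta V_t)_-\}.
\end{equation}

\begin{lem}\label{lem:comm}
Suppose that \(\liminf_{\eps\to0}\Ecal_\eps=0\) for all \(0<s<T\).
Let \(S\) be \(1\)-Lipschitz, and suppose that \(S(\psi_t)\rho_t\) is a subsolution.
If \(S\) is nondecreasing, then \(S(\psi_t)\rho_t^a\) is a subsolution for every \(a\).
If \(S\) is nonincreasing, the same holds for \(S(\psi_t)(\rho_t-\rho_t^a)\).
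\end{lem}
\begin{proof}
Let \(\theta\ge0\) be smooth on \([0,1]\) and monotone in the direction opposite to \(S\).
Let \(\eta\ge0\) be an even mollifier supported in \((-1/2,1/2)\).
A subscript \(\eps\) denotes convolution in space with \(\eta_\eps=\eps^{-1}\eta(\cdot/\eps)\), and we suppress \(t\).
Put \(\mu=S(\psi)\rho\). Then
\[
\del_t\mu_\eps+\del_x(v\mu)_\eps\le0,\qquad\del_tM_\eps=-(v\rho)_\eps,\qquad\del_xM_\eps=\rho_\eps.
\]
We test the inequality with the Lipschitz function \(\varphi\,\theta(M_\eps)\), where \(0\le\varphi\in C_{\mathrm c}^\infty((s,T)\times\R)\), and find
\begin{equation}\label{eq:comm}
\iint\theta(M_\eps)\big[\mu_\eps\del_t\varphi+(v\mu)_\eps\del_x\varphi\big]\dee x\dee t\ge-\iint\varphi\,\theta'(M_\eps)\big[\rho_\eps(v\mu)_\eps-(v\rho)_\eps\mu_\eps\big]\dee x\dee t.
\end{equation}
The bracket on the right equals
\[
\iint_{m'<m}\eta_\eps(x-X(m))\,\eta_\eps(x-X(m'))\,\Delta S(\Psi)\,\Delta V\dee m'\dee m.
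\]
Since \(\Delta\Psi\ge\Delta V\), these two increments can have opposite signs only if \(\Delta V<0<\Delta\Psi\). Thus
\[
\theta'(M_\eps)\,\Delta S(\Psi)\,\Delta V\le\norm{\theta'}_\infty(\Delta\Psi)_+(\Delta V)_-.
\]
After integration in \(x\), the right-hand side of \eqref{eq:comm} is therefore at least \(-C\Ecal_\eps\).

For the left-hand side, note that \(M_\eps(x+\eps z)\to M(x-)+\rho(\{x\})\int_{-\infty}^z\eta\) for all \(x\) and \(z\).
For \(f\in L^1(\rho)\) and \(g\in C_{\mathrm c}(\R)\), it follows that
\[
\int_\R g\,\theta(M_\eps)(f\rho)_\eps\dee x\to\int_\R fg\int_0^1\theta\big(M(x-)+u\rho(\{x\})\big)\dee u\dee\rho(x)=\int_\Omega\theta\,(fg)\circ X\dee m.
\]
By dominated convergence in \(t\), along a sequence with \(\Ecal_\eps\to0\), we conclude that \(X_{t\#}(\theta S(\Psi_t)\leb)\) is a subsolution.
Finally, let \(\theta\) tend to \(\chi_{(0,a)}\) or \(\chi_{(a,1)}\).
\end{proof}

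\begin{thm}\label{thm:bouchut}
Let \((\bar\rho,\bar v)\in\Tscr_2\).
\begin{enumerate}[label={\upshape(\alph*)}]
\item If \(\omega(z)^2=O(z)\) as \(z\to0\), then the Lagrangian solution is the only weak solution satisfying \textup{(I)}, \textup{(L)} and \textup{(E\(_0\))}.
\item Let \(\phi\) be nonincreasing, with \(\phi(z)\le C(1+\phi(2z))\) for \(z>0\). Then a weak solution is the Lagrangian solution if and only if it satisfies \textup{(I)}, \textup{(L)}, \textup{(E\(_0\))} and, for all \(0<s<T\),
\begin{equation}\label{eq:F}
\int_s^T\!\!\iint_{x<y}\rho_t([x,y])\,\phi(y-x)\abs{v_t(y)-v_t(x)}\dee\rho_t(x)\dee\rho_t(y)\dee t<\infty.
\end{equation}
\end{enumerate}
\end{thm}
Condition \eqref{eq:F} is weaker than absolute integrability of the alignment force, because of the weight \(\rho_t([x,y])\).
\begin{proof}
The average of \(m-m'\) over the labels located at \(x<y\) lies between \(\frac12\rho_t([x,y])\) and \(\rho_t([x,y])\).
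So \eqref{eq:F} means that the integral on the left of \eqref{eq:force}, restricted to \((s,T)\), is finite.
The Lagrangian solution thus has all the stated properties.
For the converse statements it suffices, by Lemma \ref{lem:comm} and Theorem \ref{thm:main}, to prove \(\liminf\Ecal_\eps=0\).

In case (a), \eqref{eq:err} bounds \(\Ecal_\eps\) by a constant times the measure of \(\{(t,m',m)\colon s<t<T,\ 0<\Delta X_t<\eps\}\), which tends to zero.

In case (b), consider the finite measure \(\dee\pi=\abs{\Delta V_t}\dee m'\dee m\dee n\dee t\) on \(\{m'<m\}\times\Omega\times(s,T)\).
It is concentrated on \(\{\Delta X_t>0\}\).
Let \(d\) be the diameter of \(\{X_t(m'),X_t(m),X_t(n)\}\).
We claim that
\begin{equation}\label{eq:pi}
\int\phi(d)\dee\pi<\infty.
\end{equation}
Where \(n\) is within distance \(m-m'\) of \([m',m]\), we use \(\phi(d)\le\phi(\Delta X_t)\) and integrate in \(n\). This gives the weight \(3(m-m')\), and \eqref{eq:F} applies.
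Elsewhere we use
\[
\phi(d)\abs{\Delta V_t}\le\sum_{p\in\{m',m\}}\phi(X_t(n)-X_t(p))\abs{V_t(n)-V_t(p)}.
\]
For fixed \(n\) and \(p\), the third label now ranges over a set of length at most \(\abs{n-p}\), so \eqref{eq:F} applies again.
This proves \eqref{eq:pi}.

Next, \(\Delta b_t\) is the integral in \(n\) of \(\Phi(X_t(m)-X_t(n))-\Phi(X_t(m')-X_t(n))\).
This difference is always at most \(2\Phi(d)\).
If \(\Delta X_t<\eps\) and \(d>2\eps\), then \(X_t(n)\) is at distance more than \(d/2\) from \([X_t(m'),X_t(m)]\), and the difference is at most \(\eps\phi(d/2)\).
Hence
\[
\Ecal_\eps\le\frac2\eps\int_{\{d\le2\eps\}}\Phi(d)\dee\pi+C\int_{\{\Delta X_t<\eps\}}(1+\phi(d))\dee\pi.
\]
The second term tends to zero by \eqref{eq:pi}.
Suppose that the first has a positive lower limit. Then \(\Phi>0\) on \((0,\infty)\), and there are \(c,z_0>0\) with \(\int_{\{d\le z\}}\Phi(d)\dee\pi\ge cz\) for \(z\le z_0\).
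Since \(\phi/\Phi\) is nonincreasing, the layer-cake formula gives
\[
\int\phi(d)\dee\pi\ge c\int_0^{z_0}\frac{\phi(z)}{\Phi(z)}\dee z=\infty,
\]
which contradicts \eqref{eq:pi}.
\end{proof}

\subsection{Ole\u{\i}nik solutions}
We now consider the condition
\begin{enumerate}
\item[(O)] there is a nonnegative \(\Lambda\in L^1_{\mathrm{loc}}((0,\infty))\) such that, for a.e.\ \(t\), we have \(v_t(y)-v_t(x)\le\Lambda(t)(y-x)\) for \(\rho_t\otimes\rho_t\)-a.e.\ \(x<y\).
\end{enumerate}

\begin{thm}\label{thm:oleinik}
Assume \eqref{eq:phi}.
\begin{enumerate}[label={\upshape(\alph*)}]
\item Every weak solution satisfying \textup{(I)} and \textup{(O)} is the Lagrangian solution.
\item The Lagrangian solution satisfies \textup{(O)} with \(\Lambda(t)=\lambda+1/t\) if \(\phi\le\lambda\), or if \(\phi\) is nonincreasing and satisfies \eqref{eq:class}. In particular, \(\Lambda(t)=1/t\) for \(\phi=\abs x^{-\beta}\), \(0<\beta<1\).
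\item There are a nonincreasing protocol \(\phi\le\abs x^{-1/2}\) and data in \(\Tscr_2\), with \(\bar v\) bounded, for which no weak solution satisfies \textup{(I)} and \textup{(O)}.
\end{enumerate}
\end{thm}
\begin{proof}
(a) For a.e.\ \(m'<m\), the function \(\Delta X_t\) is absolutely continuous in \(t\), with derivative \(\Delta V_t\le\Lambda(t)\Delta X_t\).
Gr\"onwall's inequality gives
\begin{equation}\label{eq:gron}
\dee X_T\le\exp\Big(\int_t^T\Lambda(\tau)\dee\tau\Big)\dee X_t\quad\text{for }0<t\le T.
\end{equation}
Moreover, \(\min\{\Delta X_t/\eps,1\}\) takes values in \([0,1]\) and has derivative at most \(\Lambda\).
Its negative variation on \((s,T)\) is therefore at most \(1+\int_s^T\Lambda\).
By \eqref{eq:err},
\[
\Ecal_\eps\le\omega(\eps)\Big(1+\int_s^T\Lambda(t)\dee t\Big)\to0.
\]
Lemma \ref{lem:comm}, with \(S\) the identity, shows that \(\psi_t\rho_t^a\) is a subsolution.
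Testing with \(\varphi=1\) gives hypothesis (a) of Proposition \ref{prp:crit}, and then \eqref{eq:gron} gives hypothesis (b).

(b) If \(\phi\le\lambda\), then \(\omega(z)\le\lambda z\), and we use \eqref{eq:laxE}.
The other case is Lemma \ref{lem:osl}, extended as in Section \ref{ss:exist}.

(c) For \(j\ge0\) let \(c_j=2^{j^2}\) and \(r_j=c_j^{-2}\).
Set \(\phi(x)=c_j\) for \(r_{j+1}\le\abs x<r_j\), and \(\phi(x)=0\) for \(\abs x\ge1\).
For each \(j\ge1\) we construct a group of three particles with total mass \(\mu=2^{-j}\).

First let all this mass rest at the origin, with natural velocity zero.
A massless particle at \(z>0\) with natural velocity \(k\) then solves the locally Lipschitz equation \(\dot z=k-\mu\Phi(z)\).
For \(k=\mu\Phi(r_j)\), the point \(r_j\) is an equilibrium.
Take \(k\) slightly larger, and let \(z\) be the solution with \(z(3/2)=r_j\).
On \([0,3]\) it is strictly increasing and stays close to \(r_j\).
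Let \(\tilde z\) be the solution with \(\tilde z(0)=z(0)\) and natural velocity \(k+\gamma\), where \(\gamma>0\) is so small that \(\tilde z\) also stays close to \(r_j\), and \(\tilde z<r_j\) on \([0,1]\).
The distance \(\ell=\tilde z-z\) is positive for \(t>0\) and satisfies
\[
\dot\ell\le\gamma-\mu c_j\ell\quad\text{on }[0,1],\qquad\dot\ell\ge\gamma-\mu c_{j-1}\ell\quad\text{on }[2,3].
\]
Thus \(\ell(1)\le\gamma/(\mu c_j)\) and \(\ell(3)\ge\gamma/(1+\mu c_{j-1})\).

Now increase \(\tilde z(0)\) slightly, and then move a little mass from the heavy particle to the two massless ones.
By continuous dependence, we obtain a solution of \eqref{eq:part} on \([0,3]\) without collisions, with positions and velocities in \((-1,1)\), and with
\begin{equation}\label{eq:ratio}
\frac{\ell(3)}{\ell(1)}\ge\frac{2^{-j}c_j}{2(1+2^{-j}c_{j-1})}.
\end{equation}
Translate the \(j\)th group by \(4j\), and take the union of all the groups.
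Its initial data belong to \(\Tscr_2\).
Different groups are out of each other's range on \([0,3]\), so the other groups contribute a constant to \(b_t\) on each group.
The union therefore has \(\Psi_t=\bar\Psi\), and it is the Lagrangian solution on \([0,3]\).
The right-hand side of \eqref{eq:ratio} tends to infinity with \(j\), so \eqref{eq:gron} fails for this solution.
By part (a), no weak solution satisfies (I) and (O).
\end{proof}

The protocol in part (c) is covered by Theorem \ref{thm:bouchut}(a).
In this example, (I), (L) and (E\(_0\)) select exactly one solution, while (I) and (O) select none.

\subsection{Entropy solutions of the scalar balance law}
Let \((\rho_t)_{t\ge0}\) be a narrowly continuous curve of probability measures with \(\rho_0=\bar\rho\). Assume that its first moments are locally bounded, so that \(b_t\) is defined and \(\abs{b_t(x)}\le C(1+\abs x)\) locally in time.
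As in \cite{LT,G}, we call \(M_t\) an entropy solution of \eqref{eq:blaw} if
\begin{equation}\label{eq:kruzkov}
\del_t\eta(M_t)+\del_xq(M_t)\le b_t\,\del_x\eta(M_t)
\end{equation}
in distributions on \((0,\infty)\times\R\), for every convex Lipschitz \(\eta\) on \([0,1]\), where \(q'=\eta'\bar A'\).
The flux \(\bar A\) need not be Lipschitz.
We avoid doubling of variables by using the link between entropy conditions and the normal cone found by Carrillo and Galtung \cite{CG}.

\begin{thm}\label{thm:blaw}
Assume \eqref{eq:phi} and let \((\bar\rho,\bar v)\in\Tscr_2\).
Then \eqref{eq:blaw} has exactly one entropy solution, the distribution function of the Lagrangian solution.
\end{thm}
\begin{proof}
For absolutely continuous \(f\) on \([0,1]\) we have \(f(M_t(x))=f(0)+\int_\Omega f'(m)\chi_{\{X_t(m)\le x\}}\dee m\).
Hence \(\del_xf(M_t)=X_{t\#}(f'\leb)\). If \(X_t\) is locally Lipschitz in \(L^2(\Omega)\), then also \(\del_tf(M_t)=-X_{t\#}(f'\dot X_t\leb)\).
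For such curves, with \(\Psi_t=\dot X_t+b_t\circ X_t\), the inequality \eqref{eq:kruzkov} reads
\begin{equation}\label{eq:push}
X_{t\#}\big(\eta'(\bar\Psi-\Psi_t)\leb\big)\le0\quad\text{for a.e.\ }t.
\end{equation}
The Lagrangian solution satisfies \eqref{eq:push} by the argument in \cite[Section 5.2]{G}.
Indeed, for bounded \(\varphi\ge0\), the function \(\varphi(X_t)\eta'\) is nondecreasing on each interval where \(X_t\) is constant. By \cite[Lemma 2.4]{BGSW}, it therefore lies in the polar cone of \(N_{X_t}\Kscr\).

Conversely, let \(M_t\) be an entropy solution.
Define \(\psi_t\rho_t\coloneqq X_{t\#}(\bar\Psi\leb)\) and \(v_t\coloneqq\psi_t-b_t\).
Then \(\Psi_t=\psi_t\circ X_t\) is the orthogonal projection of \(\bar\Psi\) onto the functions of \(X_t\), so \(\norm{\Psi_t}\le\norm{\bar\Psi}\).
The choices \(\eta(m)=\pm m\) give \(\del_tM_t+v_t\rho_t=0\), and hence \eqref{eq:EA:den}.

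Let \(g_R(0)=0\) and \(g_R'(x)=\max\{-R,\min\{x,R\}\}\), so that \((g_R')^2\le xg_R'\le2g_R\).
Testing \eqref{eq:EA:den} with \(g_R\) gives \(\frac{\dee}{\dee t}\int g_R\dee\rho_t\le C(1+\int g_R\dee\rho_t)\) locally in time, with \(C\) independent of \(R\).
So the second moments of \(\rho_t\) are locally bounded, and Lemma \ref{lem:kin} applies.
Thus \eqref{eq:push} holds.

By orthogonality, \(\bar\Psi-\Psi_t\) has mean zero and \(\ip{\bar\Psi-\Psi_t}{X_t}=0\).
Taking total masses in \eqref{eq:push} with \(\eta(m)=(m-a)_+\) for rational \(a\), we find \(A_t\le\bar A\) for a.e.\ \(t\).
By \eqref{eq:parts}, \(\bar\Psi-\Psi_t\in N_{X_t}\Kscr\), so \(X_t\) is the solution of \eqref{eq:DI}.
\end{proof}

\end{document}
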